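# Hop-bounded broadcast in unit disk graphs: the exact width threshold, and a polynomial algorithm for every fixed hop bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Berg, Bodlaender and Kisfaludi-Bak showed that homogeneous $h$-hop broadcast is solvable in polynomial time in strips of width at most $\sqrt3/2$ and is NP-complete in strips of width 40. We close this gap: the problem is NP-complete for every width greater than $\sqrt3/2$. We also show that, for every fixed $h$, the problem is solvable in polynomial time in the whole plane. This was previously open even for $h=3$.

## 1. Introduction

Let $P\subset\mathbb R^2$ be a set of $n$ points with rational coordinates, let $s\in P$, and let $h\ge1$. Two points are *adjacent* if their distance is at most 1. A set $D\subseteq P$ containing $s$ is an *$h$-hop broadcast set* if every $p\in P$ is reached from $s$ by a path with at most $h$ edges whose vertices, except possibly $p$, lie in $D$. The points of $D$ are *active*. The *hop-bounded broadcast problem* asks for a smallest such set. In the decision version a bound on $|D|$ is given.

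**Previous results.** To my knowledge, the best exact results are those of de Berg, Bodlaender and Kisfaludi-Bak [2]:

- With $h$ part of the input, the problem is solvable in $O(n^6)$ time if $P$ lies in a strip of width at most $\sqrt3/2$.
- It is NP-complete in strips of width 40.
- For $h=2$ it is solvable in $O(n^4)$ time in the plane.

The last result builds on Ambühl et al. [1], who gave an exact algorithm for two hops and a PTAS for fixed $h$ in the variant with variable ranges. The paper [2] leaves open the widths between $\sqrt3/2$ and 40. It also asks for the complexity of 3-hop broadcast in the plane, and whether the problem is NP-complete for some constant $h$.

**New results.** We settle these questions.

**Theorem 1.** For every fixed $w>\sqrt3/2$, hop-bounded broadcast is NP-complete in strips of width $w$.

Together with the algorithm of [2], this gives a dichotomy. Unless P = NP, the problem is polynomial in strips of width $w$ if and only if $w\le\sqrt3/2$.

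**Theorem 2.** Hop-bounded broadcast on arbitrary point sets in the plane can be solved with $2^{O(h^8)}n^{O(h^4)}$ arithmetic operations. In particular, it is polynomial for every fixed $h$.

The exponent in Theorem 2 is not optimized, but it must grow with $h$ unless FPT = W[1]. Indeed, a connected dominating set of size at most $k$ that contains $s$ is a $k$-hop broadcast set, and deciding whether one exists is W[1]-hard with parameter $k$ [2].

The proof of Theorem 1 uses two published results:

- Vertex Cover is NP-complete on planar graphs of maximum degree 3 [5].
- Every planar graph of maximum degree at most 4 has a two-page book embedding, computable in polynomial time [3]. This is a crossing-free drawing with the vertices on a line and each edge on one side of that line.

The proof of Theorem 2 is self-contained. It uses the horizontal-ray rule for choosing predecessors from [2]. Fixing a few disks per grid cell and sweeping several sequences simultaneously are ideas from geometric covering [4, 6].

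## 2. Hardness for every width above $\sqrt3/2$

In a strip wider than $\sqrt3/2$, a row of unit-spaced points along the top can pass a similar row along the bottom without any adjacency, provided the rows are offset by $1/2$. The message can therefore travel outward along the top in both directions and return along the bottom. We first prove that the resulting two-root Steiner problem is hard, and then embed it.

### 2.1 A two-root Steiner problem

A *two-root graph* $\Gamma$ has linearly ordered layers numbered $-R,\dots,R$ and no isolated vertices. It satisfies the following conditions.

- Layers $-R$ and $R$ each consist of one vertex, a *root*. The vertices of layer 0 are the *terminals*.
- Edges join consecutive layers and are directed toward layer 0.
- Edges do not cross: if $uv$ and $u'v'$ join the same two layers and $u<u'$, then $v\le v'$.
- For each root, some terminal is reachable from that root only.

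The *height* of a vertex is the absolute value of its layer number. An edge set is *feasible* if it contains a directed path from a root to each terminal.

**Proposition 3.** It is NP-hard to decide whether a two-root graph has a feasible set of at most $k$ edges.

*Proof.* Let $G$ be planar, of maximum degree 3, and without isolated vertices. Let $\tau(G)$ be its vertex cover number.

**Layout.** Take a two-page embedding of $G$, and call the pages left and right. Replace each vertex $v$, with $p$ left edges and $q$ right edges, by $p+2q$ consecutive positions on the line.

- The first $p+q$ positions form the *star* $S_v$.
- Attach the left edges to the first $p$ positions and the right edges to the last $q$ positions, one edge per position, keeping the drawing crossing-free.
- For $i=1,\dots,q$, join the $(p+q+1-i)$-th and $(p+q+i)$-th positions by a new curve on the left.

Call all the curves *arcs*, and number the positions $1,\dots,N$. Each position lies in exactly one left arc, and in exactly one right arc or star. We regard stars as lying on the right. Arcs on the same side do not cross.

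The arcs form disjoint paths covering all positions. There is one path for each edge $uv$ of $G$, running from a position of $S_u$ to a position of $S_v$.

**Construction.** Create terminals $t_1,\dots,t_N$ and put $R=2N+6$. We build the two halves of $\Gamma$ separately, one for each side.

On each side the *items* (arcs and stars) form a forest under nesting. Each arc will have a vertex called its *hub*, which is responsible for the maximal items nested inside that arc. The root is also a hub, responsible for the maximal items on its side.

Below a hub $\mu$ of height $H$, first create an *anchor*: a path of $H$ edges from $\mu$ to a new terminal. Then treat the items for which $\mu$ is responsible, in their order along the line.

- **Star $S_v$.** Create another anchor from $\mu$. From its vertex of height $\deg v+2$, add a branch of $\deg v+1$ edges ending at height 1. Join the end of the branch to every $t_i$ with $i\in S_v$. In each layer, place the anchor before the branch.

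- **Arc $\{i,j\}$ with $i<j$.** Create vertices $a_i<a_j$ at height $H-1$ and the arc's hub $\mu'$ at height $H-2$. Add the four *diamond edges* $\mu a_i,\ \mu a_j,\ a_i\mu',\ a_j\mu'$. For each $l\in\{i,j\}$, add a *wing* consisting of:
  - a path of $H-2$ edges from $\mu'$ to a new terminal $f_l$;
  - a path of $H-2$ edges from $a_l$ to a new vertex $z_l$ of height 1;
  - the edges $z_lf_l$ and $z_lt_l$.

  Recurse below $\mu'$. Order the parts as follows: the $a_i$–$z_i$ path, the $\mu'$–$f_i$ path, the recursive part, the $\mu'$–$f_j$ path, the $a_j$–$z_j$ path. The terminals appear in the order $t_i,f_i,\dots,f_j,t_j$.

All hubs have height at least 6, so the construction is well defined. No edges cross. On both sides $t_1,\dots,t_N$ appear in increasing order, and every other terminal belongs to one side only. Hence the two terminal orders can be merged. The anchors of the roots give the last condition in the definition of a two-root graph.

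Give an arc treated at a hub of height $H$ the *base cost* $2+2(H-2)$. Let $B$ be the sum of all base costs and all anchor lengths. We claim that the minimum size of a feasible set is
$$B+2N+\tau(G).\tag{1}$$

**Lower bound.** Let $F$ be feasible. It contains all anchors. For each $i$, fix a path in $F$ from a root to $t_i$, and say that the item supplying its last edge *serves* $i$.

A star $S_v$ that serves $c\ge1$ positions uses at least $\deg v+1+c\ge2c+1$ non-anchor edges.

Now consider an arc. Each wing uses at least $H-2$ edges to reach its terminal $f_l$. If the arc serves $l$, that wing uses at least $(H-2)+2$ edges: the $a_l$–$z_l$ path, the edge $z_lt_l$, and an edge into $f_l$. At least two diamond edges are used, because $\mu'$ has an anchor and must be reached. At least three are used if the arc serves both its positions; call such an arc *double*. Thus an arc serving $c$ positions costs at least its base cost plus $2c$, and one more if it is double.

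Let $C$ be the set of vertices whose stars serve some position. Summing gives
$$|F|\ge B+2N+|C|+\#\{\text{double arcs}\}.$$
If an edge of $G$ has no endpoint in $C$, then all positions on its path are served by arcs of that path. The path has more positions than arcs, so it contains a double arc. Adding to $C$ one endpoint of each such edge gives a vertex cover. Therefore $|C|+\#\{\text{double arcs}\}\ge\tau(G)$.

**Upper bound.** Let $C$ be a minimum vertex cover. Take all anchors. For $v\in C$, let $S_v$ serve all its positions, at cost $2\deg v+1$. Every path of arcs now has a served end, so its remaining positions can be assigned to distinct incident arcs.

An arc assigned position $l$ uses $\mu a_l$, $a_l\mu'$, the $a_l$–$z_l$ path, both edges leaving $z_l$, and the path from $\mu'$ in its other wing. This costs its base cost plus 2. An arc assigned no position reaches $\mu'$ by two diamond edges and uses both wing paths from $\mu'$, at its base cost. The resulting set is feasible and has size (1). ∎

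### 2.2 Drawing the graph on a lattice

Let $\Gamma$ have $m$ edges. We may assume $k\le m$. Put $L=13m^2$ and $W=RL$. Place a vertex $u$ of layer $p$ at $(pL,Y(u))\in\mathbb Z^2$, where $Y(u)$ is $6m$ times the number of vertices preceding $u$ in its layer.

Number the edges between layers $p$ and $p+1$ as $1,2,\dots$ so that both endpoints are weakly increasing. This is possible because edges do not cross. Suppose edge number $i$ has endpoint $u$ in layer $p$ and endpoint $v$ in layer $p+1$. Put $a=Y(u)+3i$ and $b=Y(v)+3i$. The *track* of this edge consists of the points $(pL+t,g(t))$ for integers $0\le t\le L$, where
$$
g(t)=\begin{cases}
Y(u)+\min(t,3i),&0\le t\le3m,\\
\operatorname{median}\{a-(t-3m),\ b,\ a+(t-3m)\},&3m\le t\le L-3m,\\
Y(v)+\min(L-t,3i),&L-3m\le t\le L.
\end{cases}
$$
The formulas agree where they overlap, since $|a-b|\le6m^2\le L-6m$. Also $|g(t+1)-g(t)|\le1$. Call the part with $3m\le t\le L-3m$ the *middle* of the track.

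Let $\Lambda\subseteq[-W,W]\times[0,6m^2]$ be the union of the tracks. Column 0 consists of the terminals, and columns $\pm W$ contain only the roots. A *direct walk* is a walk in $\Lambda$ from a root to a terminal in which each step moves one column toward column 0 and changes the second coordinate by at most 1.

**Lemma 4.** The middles are pairwise disjoint. For every direct walk, $\Gamma$ has a directed path with the same ends such that the walk contains the middles of all its edges.

*Proof.* Increasing $i$ increases both $a$ and $b$ by at least 3, and hence increases the median by at least 3. So distinct middles are at least 3 apart in every column. A direct walk therefore cannot switch between middles.

Within $3m$ columns of a layer, the tracks incident to a vertex $u$ of that layer stay in the band $[Y(u),Y(u)+3m]$. Distinct bands are at least 3 apart, so the walk cannot switch between bands either. Thus consecutive middles on the walk belong to edges with a common vertex, and the last of these edges ends at the walk's terminal. ∎

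### 2.3 Proof of Theorem 1

Membership in NP is clear. Fix a rational $\omega$ with $\sqrt3/2<\omega\le\min(w,0.9)$. Fix a rational $\kappa\in(0,0.01)$ so small that
$$(1-\kappa^2)^2/4+(\omega-\kappa)^2>1.\tag{2}$$
Put $\delta=\kappa/(6m^2)$ and $\lambda=1-\delta^2$. Map each $(i,j)\in\Lambda$ to the *lattice point* $(i\lambda,j\delta)$. These points have $y$-coordinates in $[0,\kappa]$. We have
$$\lambda^2+\delta^2\le1<\lambda^2+4\delta^2,\qquad 2\lambda>1.$$
So two lattice points are adjacent exactly when they are in the same column, or in consecutive columns with $j$-values differing by at most 1.

Add the *lane*, consisting of the $\ell=2W+3$ points
$$b_i=((i+\tfrac12)\lambda,\ \omega)\quad(-W\le i\le W),\qquad c^-=(-W\lambda,\ \omega),\qquad c^+=((W+\tfrac12)\lambda,\ \omega/2).$$
The sequence $c^-,b_{-W},\dots,b_W,c^+$ is an induced path, since $3\lambda/2>1$ and $\lambda^2+\omega^2/4>1$. By (2), no $b_i$ is adjacent to a lattice point, and the only lattice neighbor of $c^-$ is the left root. The only lattice neighbor of $c^+$ is the right root, because $1/4+0.45^2<1$ and all other lattice points are at distance at least $3\lambda/2$.

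Let $s=b_0$ and $h=2W+2$. This instance lies in a strip of width $\omega\le w$ and is computable in polynomial time. Each root is exactly $W+2$ hops from $s$. Consequently, a path of at most $h$ edges from $s$ to a terminal follows the lane to a root and then takes a direct walk.

We show that $\Gamma$ has a feasible set of at most $k$ edges if and only if there is an $h$-hop broadcast set of size at most $\ell+Lk$.

Suppose $F$ is feasible and $|F|\le k$. Activate the lane and, for each edge of $F$, all points of its track except its head. This activates at most $\ell+Lk$ points and reaches every terminal in $h$ hops. Both roots are used by $F$, so each column $i\ne0$ contains an active point reached in $h-|i|\le h-1$ hops. Columns are cliques, so every point is reached within $h$ hops.

Conversely, let $D$ be an $h$-hop broadcast set with $|D|\le\ell+Lk$. Let $F$ consist of the edges whose middles lie in $D$. By Lemma 4, $F$ is feasible. Each root has a terminal reachable only from it, so $D$ contains the whole lane. Since $L>6m(k+1)$,
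$$|F|(L-6m)\le Lk<(k+1)(L-6m).$$
Hence $|F|\le k$. Proposition 3 completes the proof. ∎

## 3. A polynomial algorithm for fixed $h$

Feasibility can be tested by breadth-first search. We therefore assume that the instance is feasible, so $P$ lies within distance $h$ of $s$.

Sections 3.1–3.4 analyze a fixed optimal solution $D$. After setting aside $O(h^2)$ points, we split the solution into classes, in each of which all transmissions are nearly parallel. After setting aside $O(h^3)$ more, each class falls into parts that can be swept with $O(h)$ pointers. Section 3.5 searches over all such sweeps.

Throughout, $\varepsilon>0$ is a sufficiently small absolute constant. The notation $O(\varepsilon)$ hides a factor independent of $\varepsilon$. All other $O(\cdot)$ bounds may depend on $\varepsilon$.

### 3.1 Preliminaries

For $p\in D$, let $d(p)$ be its hop distance from $s$ in the graph induced by $D$. By minimality, $d(p)\le h-1$. Put $d(p)=h$ for $p\notin D$.

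A *supporter* of $p$ is a point $q$ with $|pq|\le1$ and $d(q)<d(p)$. Supporters are active, and every $p\ne s$ has one. Each $v\in D\setminus\{s\}$ is the only supporter of some point $u(v)$. Otherwise, following supporters would show that $D\setminus\{v\}$ is feasible.

Partition the plane into half-open square *cells* of diameter $\varepsilon$. From each cell meeting $D$, choose a point of $D$ with minimum $d$. These points form a set $X_0\ni s$ of size $O(h^2)$.

Call $p\ne s$ *tight* if it has no supporter in $X_0$. Then
$$p\text{ tight and }d(q)<d(p)\quad\Longrightarrow\quad|pq|>1-\varepsilon,\tag{3}$$
since otherwise the point chosen in the cell of $q$ would support $p$. In particular, for $v\in D\setminus X_0$ the point $u(v)$ is tight and $1-\varepsilon<|v\,u(v)|\le1$.

Partition $D\setminus X_0$ into *groups* according to cell and value of $d$. A cell is a clique, so it contains at most two groups. Since $v$ is the only supporter of $u(v)$,
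$$|v'\,u(v)|>1\quad\text{for every other point }v'\text{ in the group of }v.\tag{4}$$

Write $\theta(pq)\in\mathbb R/\pi\mathbb Z$ for the direction of the line $pq$, and $\angle(\cdot,\cdot)\in[0,\pi/2]$ for the distance between directions. For $v\in D\setminus X_0$, put $\theta(v)=\theta(v\,u(v))$.

**Lemma 5.** Let $Z$ be a finite subset of a cell. For each $z\in Z$, let $z',z''$ be points at distance between $1/2$ and 1 from $z$, each having $z$ as a nearest point of $Z$. Then
$$\sum_{z\in Z}\angle(\theta(zz'),\theta(zz''))=O(1).$$

*Proof.* The triangle $zz'z''$ lies in the convex Voronoi region of $z$. So the triangles have disjoint interiors, and they lie in a common disk of radius 2. A triangle contributing $\alpha$ to the sum has area at least $\frac18\sin\alpha\ge\alpha/(4\pi)$. ∎

In any Cartesian frame, the right half of the unit circle around $a$ is the graph $x=r_a(y)$, where
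$$r_a(y)=x(a)+\sqrt{1-(y-y(a))^2}.$$
Differentiation gives the following fact.

**(M)** If $y(a)<y(a')$, then $r_{a'}-r_a$ is strictly increasing on the common domain. If $y(a)=y(a')$ and $a\ne a'$, it is a nonzero constant.

Consequently, when finitely many such functions are defined on a common interval, each attains their maximum on a subinterval, possibly empty. These subintervals have disjoint interiors and are ordered as the values $y(a)$.

### 3.2 The total amount of turning is bounded

**Lemma 6.** There are numbers $\rho(a)\ge0$ for $a\in D\setminus X_0$, with sum $O(h^2)$, such that:

**(a)** If $a$ lies in group $A$, and $z\in\mathbb R^2$ satisfies $|az|=1\le|a'z|$ for all $a'\in A$, then $\angle(\theta(az),\theta(a))\le\rho(a)$.

**(b)** Every tight $v\in D\setminus X_0$ has a supporter $a$ with
$$\angle(\theta(v),\theta(a))\le\rho(a),\qquad \angle(\theta(av),\theta(a))\le\rho(a)+O(\varepsilon).$$

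*Proof.* We define $\rho(a)$ as a sum of charges. For (a), charge $a$ the largest angle that occurs, if any does. By (4) and Lemma 5, these charges total $O(1)$ per group.

For (b), choose for each tight $v\in D\setminus X_0$ a group containing one of its supporters. Classify these points $v$ by their own group, the cell of $u(v)$, and the chosen group. There are $O(h^2)$ classes, so it suffices to charge $O(1)$ per class.

Fix a class $U$ with chosen group $A$. Let $\{a_1,\dots,a_m\}\subseteq A$ be an inclusion-minimal set containing a supporter of every point of $U$. If $m=1$, charge $\pi/2$ to $a_1$. Assume now that $m\ge2$. By minimality, for each $j$ some $v_j\in U$ is adjacent to $a_j$ and to no other $a_i$. Choose a frame in which $v_1-a_1$ points horizontally to the right.

*Claim.* The points of $U$ have distinct $y$-coordinates, and $\theta(v)$ has total variation $O(1)$ along their $y$-order.

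Let $v,v'\in U$ be distinct. By (4), the perpendicular bisector of $vv'$ separates the segment $v\,u(v)$ from the segment $v'u(v')$. It therefore meets both the cell containing $U$ and the cell containing $u(U)$. These cells are at distance $1-O(\varepsilon)$. Hence all these bisectors and segments have directions within $O(\varepsilon)$ of one another.

The bisector of $v_1v_2$ also separates $a_1$ from $a_2$, so it meets the cell of $A$. Thus all the bisectors and segments are within $O(\varepsilon)$ of horizontal. In particular, the $y$-coordinates in $U$ are distinct, and all segments $v\,u(v)$ cross a common vertical slab of width $1/2$.

Because of the separating bisectors, the heights of the segments on each wall of the slab increase with $y(v)$. These heights range over an interval of length $O(1)$. Up to sign, the slope of a segment is twice the difference of its two heights. So the slopes, and hence the directions, have total variation $O(1)$. This proves the claim.

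Assign each $v\in U$ to an $a_j$ maximizing $r_{a_j}(y(v))$. This $a_j$ supports $v$. By (M), the set $U_j$ assigned to $a_j$ is consecutive in the $y$-order, and it contains $v_j$. Charge $a_j$ the amount
$$\max_{v\in U_j}\angle(\theta(v),\theta(v_j))+\angle(\theta(v_j),\theta(a_jv_j))+\angle(\theta(a_jv_j),\theta(a_j)).$$
The first terms sum to $O(1)$ by the claim. The second terms sum to $O(1)$ by Lemma 5 with $Z=\{v_1,\dots,v_m\}$, using the points $u(v_j)$ and $a_j$. The third terms sum to $O(1)$ by Lemma 5 with $Z=\{a_1,\dots,a_m\}$, using $v_j$ and $u(a_j)$.

Finally, $\angle(\theta(a_jv),\theta(a_jv_j))=O(\varepsilon)$ for all $v\in U$. The triangle inequality gives (b). ∎

Take $M=\lceil\pi/\varepsilon\rceil$ equally spaced *boundary directions* in $\mathbb R/\pi\mathbb Z$. The open intervals between them are called *colors*. Let $X$ consist of $X_0$ and all $a\in D\setminus X_0$ for which some boundary direction is at distance at most $\rho(a)$ from $\theta(a)$.

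Under a uniformly random rotation of the boundary directions, a point $a\in D\setminus X_0$ belongs to $X$ with probability at most $2M\rho(a)/\pi$. We can therefore fix a rotation with
$$|X|=O(h^2).$$
Give each $a\in D\setminus X$ the color containing $\theta(a)$. Every direction within $\rho(a)$ of $\theta(a)$ lies in that same color.

### 3.3 Coloring the points that remain to be covered

In this section a *terminal* is a point of $P$ at distance more than 1 from every point of $X$. Terminals are tight. They are also inactive, since each active point is within $\varepsilon$ of $X_0$. By a *face* of a line arrangement we mean a relatively open face of any dimension.

**Lemma 7.** There is an arrangement of $O(h^4)$ lines, with a color assigned to each face, such that the following holds. Every terminal $t$ in a face of color $\sigma$ has a supporter $a$ of color $\sigma$, with $\theta(at)$ within $O(\varepsilon)$ of $\sigma$.

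*Proof.* Consider a cell $Q$ and a group $A$ containing a supporter of some terminal in $Q$. Each cell and each group occurs in $O(1)$ such pairs. Use a frame in which that terminal lies horizontally to the right of that supporter.

On the $y$-range of the closure of $Q$, let $f=\max_{a\in A}r_a$. A point $(x,y)\in Q$ is within distance 1 of $A$ exactly when $x\le f(y)$.

By (M), the graph of $f$ consists of circular arcs, at most one for each $a\in A$. Its normal angle $\arcsin(y-y(a))$ has absolute value $O(\varepsilon)$. This angle increases continuously along each arc and jumps downward between arcs.

Cut the graph wherever the normal angle attains or jumps over a boundary direction. By Lemma 6(a), a boundary direction can be attained on the closed arc of $a$ only if $a\in X$, and then only once. Between two downward jumps over the same direction, that direction must be attained. We thus obtain $O(1+|A\cap X|)$ *pieces*, and $O(h^2)$ pieces over all pairs $(Q,A)$.

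The normals in the interior of a piece $\gamma$ lie in a single color, which we call the color of $\gamma$. Let $\Sigma_\gamma$ be the closed slab given by its $y$-range. Extend $\gamma$ to a graph $\hat\gamma$ over all $y\in\mathbb R$ by adding two rays perpendicular to the middle direction of its color. Let $F_\gamma$ be the closed region to the left of $\hat\gamma$. The pieces belonging to $Q$ have three properties.

1. Every terminal in $Q$ lies in $\Sigma_\gamma\cap F_\gamma$ for some piece $\gamma$.

2. A terminal $t\in Q\cap\Sigma_\gamma\cap F_\gamma$ has a supporter as required for the color of $\gamma$. Indeed, take the center $a$ of a nondegenerate arc of $\gamma$ whose $y$-range contains $y(t)$. Then $|at|\le1$, so $a\notin X$. By Lemma 6(a), $a$ has the color of $\gamma$. Both this color and $\theta(at)$ are within $O(\varepsilon)$ of horizontal.

3. Every chord of $\hat\gamma$ is perpendicular to a direction in the color of $\gamma$, because the slope of a chord is an average of tangent slopes.

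Let $\gamma,\gamma'$ be differently colored pieces belonging to $Q$. Their extensions stay within bounded distance of two nonparallel lines, so they meet at some point $z$. Through $z$, draw the $M$ lines perpendicular to the boundary directions. By property 3, $\hat\gamma\setminus\{z\}$ and $\hat\gamma'\setminus\{z\}$ lie in different open double wedges of these lines.

Do this for every such pair in every cell. Add the boundaries of all the slabs, and the $O(h)$ grid lines bounding cells that meet $P$. This gives $O(h^4)$ lines. A face that is not a single point cannot meet the extensions of two differently colored pieces of the same cell.

Let $\Phi$ be a face containing a terminal. It lies in one cell $Q$, and each slab either contains it or is disjoint from it. If $\Phi\subseteq\Sigma_\gamma\cap F_\gamma$ for some piece $\gamma$ of $Q$, give $\Phi$ the color of $\gamma$.

Otherwise, for each terminal $t\in\Phi$, take a piece $\gamma_t$ from property 1. The convex set $\Phi$ meets $F_{\gamma_t}$ but is not contained in it. So $\Phi$ is not a single point, and it meets $\hat\gamma_t$. All the $\gamma_t$ therefore have the same color, which we give to $\Phi$.

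In both cases property 2 applies. Color the remaining faces arbitrarily. ∎

Give each terminal the color of its face.

### 3.4 The structure of one color class

Fix a color, and let $V$ be the set of active points and terminals of that color. Choose a frame whose $x$-axis has its direction in this color and in which the points of $P$ have distinct $y$-coordinates.

A *client* is a point of $V$ with no supporter in $X$. Clients are tight, and all terminals in $V$ are clients. By Lemmas 6(b) and 7, there is a constant $\eta$ with $\varepsilon\le\eta=O(\varepsilon)$ such that every client $v$ has a supporter $a\in V$ with $|y(a)-y(v)|\le\eta$. Call such supporters *admissible*. Since $\varepsilon$ is small,
$$|pq|>1-\varepsilon\ \text{ and }\ |y(p)-y(q)|\le2\eta\quad\Longrightarrow\quad|x(p)-x(q)|\ge1-2\varepsilon.\tag{5}$$

If a client $v$ has admissible supporters on its left, choose as its *parent* one of them maximizing $r_a(y(v))$. Otherwise apply the mirror-image rule on its right. Let $H$ be the graph on $V$ joining each client to its parent.

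We write each edge as $pq$, with $p$ its left end. By (3) and (5), $q-p=(1,0)+O(\varepsilon)$. Partition the plane into half-open horizontal *rows* of height $\eta$.

**Lemma 8.** Let $pq$ and $p'q'$ be edges with $|pp'|\le1/10$ or $|qq'|\le1/10$.

**(a)** If $y(p)<y(p')$, then $y(q)\le y(q')$.

**(b)** If $p,p'$ share a row or $q,q'$ share a row, then $|x(p)-x(p')|\le2\varepsilon$ and $|x(q)-x(q')|\le2\varepsilon$.

*Proof.* Both $|pp'|$ and $|qq'|$ are at most $1/5$. If $p$ were the parent of $q$ and $q'$ the parent of $p'$, then (3) would give
$$d(p)<d(q)\le d(q')<d(p')\le d(p),$$
which is impossible. So both edges have their parents on the same side. By symmetry, assume the parents are $p$ and $p'$. Applying (3) to the clients $q,q'$ gives $d(q)=d(q')$. Hence both $d(p)$ and $d(p')$ are smaller than this common value.

(a) Suppose $y(p)<y(p')$ and $y(q')<y(q)$. The numbers $y(q)-y(p')$ and $y(q')-y(p)$ lie between $y(q')-y(p')$ and $y(q)-y(p)$. So they have absolute value at most $\eta$.

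If $r_{p'}(y(q))>r_p(y(q))$, then $p'$ would be an admissible supporter of $q$ preferred to $p$. Hence $r_{p'}-r_p\le0$ at $y(q)$. Likewise $r_{p'}-r_p\ge0$ at $y(q')$. Since $y(q')<y(q)$, this contradicts (M).

(b) By (3) and (5), both $x(q')-x(p)$ and $x(q)-x(p')$ are at least $1-2\varepsilon$. Both $x(q)-x(p)$ and $x(q')-x(p')$ are at most 1. Subtracting gives the result. ∎

Link two non-isolated vertices of $H$ if they share a row and their $x$-coordinates differ by at most $2\varepsilon$. Call the components of this relation *stacks*, and order each stack by $y$. There are $O(h^2)$ stacks.

A stack has horizontal extent at most $6\varepsilon$. Otherwise it would contain three vertices whose $x$-coordinates pairwise differ by more than $2\varepsilon$ and at most $8\varepsilon$. Two of these would be both left ends or both right ends of edges, contradicting Lemma 8(b). In particular, stacks have diameter at most $1/10$.

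A *ribbon* is a nonempty set consisting of all edges between two given stacks. There are $O(h^2)$ ribbons. A ribbon *straddles* a vertex $z$ if it has endpoints in the stack of $z$ both strictly below and strictly above $z$.

**Lemma 9.** Suppose a ribbon $\mathcal R$ leaves the stack of $z$ to the right and straddles $z$. Then no other ribbon leaving that stack to the right has both a left end $\le z$ and a left end $\ge z$. The mirror-image statement also holds.

*Proof.* Take $p_1q_1,p_2q_2\in\mathcal R$ with $p_1<z<p_2$. Suppose a ribbon $\mathcal R'$ has edges $p_1'q_1'$ and $p_2'q_2'$, possibly equal, with $p_1'\le z\le p_2'$. Lemma 8(a) gives $y(q_1)\le y(q_2')$ and $y(q_1')\le y(q_2)$. So the right stacks of $\mathcal R$ and $\mathcal R'$ lie in the same row. By Lemma 8(b) they coincide. ∎

Given a set $Z$ of vertices, a *block* is a maximal run of consecutive vertices of a stack that avoids $Z$.

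**Lemma 10.** There is a set $Z$ of $O(h^3)$ vertices whose blocks can be partitioned into sequences, called *chains*, with the following properties. Each chain has $O(h)$ blocks, ordered from left to right. Every edge of $H-Z$ joins consecutive blocks of one chain.

*Proof.* Let $Z_0$ contain the lowest and highest endpoint of every ribbon in each of its two stacks. Then $|Z_0|=O(h^2)$.

Call vertices $z,z'$ in the two stacks of a ribbon *partners across that ribbon* if each of its edges that avoids $z$ and $z'$ has both ends below them or both ends above them.

If a ribbon straddles $z$, then $z$ has a partner $z'$ across it that is an endpoint of one of its edges. Indeed, among its edges with an end below $z$, take the highest opposite end, and apply Lemma 8(a).

From each vertex of $Z_0$, walk to the right as follows. As long as a ribbon leaving the current stack to the right straddles the current vertex, move to the partner just described. This ribbon is unique by Lemma 9. Also walk to the left from each vertex of $Z_0$. Each step changes $x$ by at least $1/2$, so each walk has $O(h)$ steps. Let $Z$ be the set of visited vertices, including $Z_0$. Then $|Z|=O(h^3)$, and we claim:

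$(*)$ If a ribbon straddles $z\in Z$, then $z$ has a partner in $Z$ across that ribbon.

This is immediate for $z\in Z_0$. Suppose $z$ was reached by a rightward step across a ribbon $\mathcal R$. A ribbon on the right that straddles $z$ is handled by the next step. A ribbon on the left that straddles $z$ must be $\mathcal R$, by Lemma 9, because $z$ is an endpoint of an edge of $\mathcal R$. The previous vertex of the walk is then a partner. Leftward steps are symmetric. This proves $(*)$.

Now take two edges of $H-Z$ whose left ends lie in one block. Since $Z_0\subseteq Z$, the ribbon of each edge straddles every vertex of that block. By Lemma 9 the two ribbons coincide.

If some $z'\in Z$ separated the two right ends in their stack, this ribbon would straddle $z'$. By $(*)$, a vertex of $Z$ would then separate the left ends, which is impossible. So the right ends lie in one block.

Thus each block has at most one neighboring block on its right and, symmetrically, at most one on its left. This gives the chains. Consecutive blocks are at least $1/2$ apart horizontally, so each chain has $O(h)$ blocks. ∎

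To *sweep* a chain, we retire its vertices one at a time. The lowest unretired vertex of each block is *current*. A current vertex may be retired when all its unretired neighbors in $H-Z$ are current.

**Lemma 11.** Every chain can be swept completely. During the sweep, the two ends of each of its edges are simultaneously current at some time.

*Proof.* Suppose vertices remain but none can be retired. Then every unfinished block *points* to a neighboring unfinished block, in which its current vertex has a neighbor strictly above the current vertex of that block. Since the blocks form a path, two consecutive blocks point to each other. The two corresponding edges contradict Lemma 8(a).

For the second statement, consider the moment just before the first end of an edge is retired. ∎

### 3.5 Proof of Theorem 2

Let $K=ch^4$ for a sufficiently large absolute constant $c$. We first compute a family $\mathcal F$ of subsets of $P$ that includes every set of the form
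$$P\cap(\text{a union of faces of an arrangement of at most }K\text{ lines}).$$
Open half-planes cut out $O(n^2)$ subsets of $P$, and these can be listed in polynomial time. Try every choice of at most $2K$ such subsets, and partition $P$ by membership in them. Keep the partition if its number of classes is within the $O(K^2)$ bound on the number of faces of an arrangement of $K$ lines. Put all unions of its classes in $\mathcal F$. This takes $2^{O(K^2)}n^{O(K)}$ time.

**The state graph.** A state is a pair $(\beta,S)$. Here $S\in\mathcal F$, and the *bag* $\beta$ holds at most $K$ pairs $(p,i)\in P\times\{0,\dots,h-1\}$, each marked or unmarked. There are four kinds of moves.

1. Insert an unmarked pair into the bag.
2. Mark $(p,i)$, provided it is $(s,0)$ or the bag contains a pair $(q,j)$ with $j<i$ and $|pq|\le1$.
3. Delete a marked pair.
4. Replace $S$ by $S'\in\mathcal F$, provided every point of $S'\setminus S$ is within distance 1 of a point in the bag.

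An insertion costs 1, and all other moves are free. The algorithm finds a cheapest path from $(\emptyset,\emptyset)$ to $(\emptyset,P)$ and outputs the set of points inserted along it. The number of states and the running time are $2^{O(h^8)}n^{O(h^4)}$.

**Every such path gives a solution.** Let $D'$ be the set of inserted points. Every inserted pair is marked before it is deleted. By induction on $i$, the point of each inserted pair $(p,i)$ is reachable from $s$ within $i$ hops inside $D'$. Every point of $P$ enters $S$ at some time, so it is within distance 1 of an inserted point. Hence $D'$ is an $h$-hop broadcast set, and its size is at most the cost of the path.

**There is a path of cost $|D|$.** Apply Lemma 10 to each of the $O(1)$ colors, and let $Z^*$ be the union of the resulting sets. Let $Y$ consist of $X$, the active points of $Z^*$, and the parents of the terminals in $Z^*$. Then $Y\subseteq D$ and $|Y|=O(h^3)$. There are also only $O(h^3)$ blocks in total.

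We insert each $p\in D$ exactly once, as $(p,d(p))$, and mark pairs as soon as possible. First insert $Y$, and keep it in the bag until the end. Then sweep the chains of all colors, one after another. An active point outside $Y$ is inserted when it becomes current and deleted when it is retired. Finally, insert and delete, one at a time, the active points outside $Y$ that are isolated in their graph $H$. The bag always has size $O(h^3)$.

Every pair is marked in time:

- A point outside $Y$ that is not a client has a supporter in $X$.
- A client outside $Y$ either has its parent in $Y$, or is current together with its parent by Lemma 11.
- A point of $Y\setminus\{s\}$ shares the bag with every active point at some time, and hence with a supporter.

It remains to specify $S$. Declare a terminal outside $Z^*$ *served* at the first moment when it is current and its parent is in the bag. This happens before it is retired, either because its parent lies in $Y$ or by Lemma 11. So in each block, the served terminals always form an initial segment of that block's terminals.

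For each block, take the bounding rectangle of its served terminals, in the frame of its color. Intersect this rectangle with the faces of that color from Lemma 7. Let $S$ consist of the points of $P$ in the union of these regions. The regions are described by $O(h^4)+O(h^3)$ lines, so $S\in\mathcal F$.

Consider a terminal in the region of a block. It has the block's color, and it lies in the row and the horizontal range of the block's stack, so it belongs to that stack. It lies weakly between two served terminals of the block, so it belongs to the block and is itself served. Hence the terminals in $S$ are exactly the served ones. Every other point of $S$ is within distance 1 of $X$. Updating $S$ whenever a terminal is served is therefore a legal move.

After all sweeps, every point outside $S$ is within distance 1 of $Y$. Replace $S$ by $P$ and delete the pairs of $Y$. This completes a path of cost $|D|$, so the algorithm returns a minimum $h$-hop broadcast set. ∎

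## References

[1] C. Ambühl, A. E. F. Clementi, M. Di Ianni, N. Lev-Tov, A. Monti, D. Peleg, G. Rossi, R. Silvestri. Efficient algorithms for low-energy bounded-hop broadcast in ad-hoc wireless networks. *STACS 2004*.

[2] M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak. The homogeneous broadcast problem in narrow and wide strips. arXiv:1705.01465 (2017). Journal version in two parts, *Algorithmica* 81 (2019).

[3] M. A. Bekos, M. Gronemann, C. N. Raftopoulou. Two-page book embeddings of 4-planar graphs. *Algorithmica* 75 (2016). arXiv:1401.0684.

[4] T. Erlebach, E. J. van Leeuwen. PTAS for weighted set cover on unit squares. *APPROX 2010*.

[5] M. R. Garey, D. S. Johnson. The rectilinear Steiner tree problem is NP-complete. *SIAM Journal on Applied Mathematics* 32 (1977), 826–834.

[6] J. Li, Y. Jin. A PTAS for the weighted unit disk cover problem. *ICALP 2015*.
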